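\documentclass[12pt]{amsart}
\usepackage[top=1.5in, bottom=1.5in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[The Uniform Random Ergodic Theorem by Counting]{A Counting Proof of the Uniform Random Pointwise Ergodic Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Select each natural number $n$ independently with probability $n^{-\alpha}$, where $0<\alpha<1/2$, and list the selected numbers as $a_1<a_2<\cdots$. Krause and Zorin-Kranich showed that, almost surely,
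\[ \sup_{b\in\B}\Big|\frac1N\sum_{n\le N}b(n)T^{a_n}f\Big|\to0 \]
almost everywhere, in every measure-preserving system and for every $f\in L^1$ orthogonal to the invariant factor; here $\B$ is a given bounded, approximable family of weights. We give a short proof from the classical ergodic theorem and Bernstein's inequality. The supremum is controlled by splitting the sum into residue classes and counting sign patterns, and integrable functions are reached by truncation. No $TT^*$ argument, transference principle, Calder\'on--Zygmund decomposition, or maximal inequality along the random sequence is needed.
\end{abstract}

\maketitle

\section{Introduction}
Let $(X,\mu,T)$ be a \emph{measure-preserving system}, so that $\mu$ is a probability measure preserved by $T:X\to X$, and write $Tf=f\circ T$. By Birkhoff's theorem \cite{BI}, for $f\in L^1(X)$ the averages $\frac1N\sum_{n\le N}T^nf$ converge a.e.\ and in $L^1$ to $\bar f$, the conditional expectation of $f$ on the invariant factor. One says that $f$ is \emph{orthogonal to the invariant factor} if $\bar f=0$.

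We are concerned with averages along random times. Let $X_1,X_2,\dots$ be independent Bernoulli variables on a probability space $\Omega$, with $\PP(X_n=1)=\sigma_n$, and let $a_1(\omega)<a_2(\omega)<\cdots$ enumerate $\{n:X_n(\omega)=1\}$. The $L^p$ theory of these sequences, $p>1$, is due to Bourgain \cite{B0}. The endpoint $p=1$ was first reached by LaVictoire.

\begin{theorem}[\cite{LV}]\label{LaV}
If $\sigma_n=n^{-\alpha}$ with $0<\alpha<1/2$, then for almost every $\omega$ the averages $\frac1N\sum_{n\le N}T^{a_n}f$ converge a.e., in every measure-preserving system and for every $f\in L^1(X)$.
\end{theorem}

See \cite{KS} for a quantitative form, and \cite{BCK} for the recent extension to $\alpha=1/2$. After treating individual Hardy field weights in \cite{KZ1}, Krause and Zorin-Kranich \cite{KZ} obtained a Wiener--Wintner version of Theorem \ref{LaV}, with a supremum over any family of the following kind.

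\begin{definition}\label{approx}
A family $\B$ of functions $\N\to\C$ is \emph{approximable} if to each $\delta>0$ there correspond $\kappa,C>0$ and, for all large $N$, subsets $\B_N\subset\B$ such that
\begin{itemize}
\item $|\B_N|\le Ce^{N^\delta}$;
\item each $b\in\B$ is within $CN^{-\kappa}$ of some member of $\B_N$, uniformly on $\{1,\dots,N\}$.
\end{itemize}
\end{definition}

For instance, the weights $e^{2\pi i n^c}$, with $c$ in a bounded interval, form such a family. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[\cite{KZ}]\label{Main}
Let $\sigma_n=n^{-\alpha}$ with $0<\alpha<1/2$, and let $\B$ be approximable, with $|b|\le1$ for all $b\in\B$. Then almost every $\omega$ has the following property. Whenever $(X,\mu,T)$ is a measure-preserving system and $f\in L^1(X)$ satisfies $\bar f=0$,
\[ \sup_{b\in\B}\Big|\frac1N\sum_{n\le N}b(n)T^{a_n(\omega)}f\Big|\to0\qquad\mu\text{-a.e.} \]
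\end{theorem}

\begin{remark}
Applying the theorem to $f-\bar f$ shows that the hypothesis $\bar f=0$ is unnecessary when $\sup_{b\in\B}|\frac1N\sum_{n\le N}b(n)|\to0$. Doing so with $\B=\{1\}$ recovers Theorem \ref{LaV}, which we do not assume.
\end{remark}

The proof in \cite{KZ} linearizes the supremum and applies $TT^*$ on $\ell^2(\mathbb Z)$. The resulting kernel is a quadratic martingale with random conditional variance, and is estimated by combining the inequalities of Chernoff and Freedman. The bound is then transferred to $X$. To reach $L^1$, that proof quotes the weak type $(1,1)$ inequality of \cite{LV}, which rests on a Calder\'on--Zygmund decomposition.

Our argument is a union bound. A sum of the centered variables $X_n-\sigma_n$, $n\le N$, against bounded coefficients is small outside an event of probability roughly $\exp(-N^{1-\alpha})$. This cannot pay for all $2^N$ sign patterns that $f$ might display along an orbit. So we split the sum into $L=\sqrt N$ residue classes modulo $L$, and use the invariance of $\mu$ to translate every class to the same progression. Only $L$ values of $f$ now appear. Even if each class chooses its own sign and its own weight, there are just $(4|\B_N|)^{\sqrt N}$ cases, which is affordable when $\alpha<1/2$.

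To pass to $L^1$ it is enough to bound a limit superior, rather than a supremum, of unweighted averages. This allows us to discard finitely many scales at each point, and a truncation then does the work of the Calder\'on--Zygmund decomposition.

\medskip
\noindent The paper has three further sections:\\
\S\ref{sec:prelim} fixes notation and recalls Bernstein's inequality;\\
\S\ref{sec:key} contains the counting argument;\\
\S\ref{sec:proof} deduces Theorem \ref{Main}.

\subsection{Acknowledgments}
Restricting functions to residue classes in order to shorten a union bound is an idea of Frantzikinakis, Lesigne, and Wierdl \cite[\S3]{FLW2}. Their results include the convergence of $\frac1N\sum_{n\le N}T^nF_1\,T^{a_n}F_2$ for bounded $F_i$ and $\alpha<1/2$. A similar square-root count occurs in the work of Katz and Trevisan on codes \cite{KT}. The observation made here is that this device also absorbs a pointwise supremum over weights. The reindexing of the weights and the summation by parts in \S\ref{sec:proof} follow \cite{FLW1,KZ1,KZ}. In Lemma \ref{upper}, the correlation estimate and its proof are LaVictoire's. The cutoff in height is Kolmogorov's, from the strong law of large numbers, and is used in the same way in \cite{LV}, following Urban and Zienkiewicz \cite{UZ}; our change is the second cutoff in \eqref{cut}.

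\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and Tools}
Throughout, $\sigma_n=n^{-\alpha}$ and
\[ Y_n:=X_n-\sigma_n,\qquad S_N:=\sum_{n=1}^NX_n,\qquad W_N:=\sum_{n=1}^N\sigma_n,\qquad \epsilon:=\frac{1-2\alpha}{8}, \]
with $S_0=a_0=0$. Thus $W_N\sim N^{1-\alpha}/(1-\alpha)$ and $W_N\ge N^{1-\alpha}=N^{1/2+4\epsilon}$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\alpha$ and $\B$, and $A\lesssim_\omega B$ if $C$ may also depend on $\omega$.

The real and imaginary parts of the members of $\B$ again form an approximable family. Splitting $f$ in the same way, we may assume that \emph{all weights and functions are real}. We fix the sets $\B_N$ and the exponent $\kappa$ given by Definition \ref{approx} with $\delta=\epsilon$.

We use one concentration inequality, a standard form of Bernstein's.

\begin{lemma}\label{Bern}
Let $Z_1,\dots,Z_N$ be real martingale differences for a filtration $(\mathcal F_n)$. Suppose that $|Z_n|\le1$ and $\EE(Z_n^2\mid\mathcal F_{n-1})\le v_n$, where the $v_n$ are constants with $\sum_n v_n\le v$. Then, for $0<\lambda\le1$,
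\[ \PP\Big(\Big|\sum_{n\le N}Z_n\Big|\ge2\lambda v\Big)\le2e^{-\lambda^2v}. \]
\end{lemma}
\begin{proof}
Since $e^t\le1+t+t^2$ for $|t|\le1$, we have $\EE(e^{\pm\lambda Z_n}\mid\mathcal F_{n-1})\le e^{\lambda^2v_n}$. Hence $\EE e^{\pm\lambda\sum Z_n}\le e^{\lambda^2v}$, and Markov's inequality gives the claim.
\end{proof}

In particular, if each $c_n\in[-1,1]$ is a function of $X_1,\dots,X_{n-1}$, then the choice $Z_n=c_nY_n$, $v_n=\sigma_n$, $v=W_N$, $\lambda=N^{-\epsilon}$ yields
\begin{equation}\label{dev}
\PP\Big(\Big|\sum_{n\le N}c_nY_n\Big|\ge2N^{-\epsilon}W_N\Big)\le2\exp(-N^{1/2+2\epsilon}).
\end{equation}
With $c_n=1$, the Borel--Cantelli lemma shows that almost surely
\begin{equation}\label{lln}
S_N/W_N\to1.
\end{equation}

\section{A Key Proposition}\label{sec:key}
All of the uniformity in Theorem \ref{Main} comes from an estimate for
\[ \M_Nf:=\max_{b\in\B_N}\Big|\frac1{W_N}\sum_{n\le N}Y_n\,b(S_{n-1}+1)\,T^nf\Big|. \]

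\begin{proposition}\label{KEY}
Almost surely, the following holds for all sufficiently large perfect squares $N$. For every measure-preserving system and every measurable $f:X\to[-1,1]$,
\[ \int_X\M_Nf\,d\mu\le2N^{-\epsilon}. \]
\end{proposition}
\begin{proof}
Let $N=L^2$, and write each $1\le n\le N$ uniquely as $n=qL+r$ with $0\le q<L$ and $1\le r\le L$. For $u=(u_0,\dots,u_{L-1})\in[-1,1]^L$ put
\[ F_r(u):=\max_{b\in\B_N}\Big|\sum_{q=0}^{L-1}Y_{qL+r}\,b(S_{qL+r-1}+1)\,u_q\Big|, \]
and let $U(x):=(f(T^{qL}x))_{0\le q<L}$. By the triangle inequality,
\[ W_N\,\M_Nf(x)\le\sum_{r=1}^LF_r(U(T^rx)). \]
Integrate, and use the invariance of $\mu$ in each term separately. Since the $F_r$ are convex, we obtain
\begin{equation}\label{cube}
W_N\int_X\M_Nf\,d\mu\le\int_X\sum_{r=1}^LF_r(U(x))\,d\mu(x)\le\max_{u\in\{\pm1\}^L}\sum_{r=1}^LF_r(u).
\end{equation}

The right side involves neither the system nor $f$. It is the largest of the sums
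\[ \sum_{n\le N}c_nY_n,\qquad c_{qL+r}:=s_r\,u_q\,b_r(S_{qL+r-1}+1), \]
as $u,s$ range over $\{\pm1\}^L$ and $b_1,\dots,b_L$ range over $\B_N$. The number of choices is
\[ (4|\B_N|)^L\le\exp(C'N^{1/2+\epsilon}) \]
for some constant $C'$. For each fixed choice, $c_n\in[-1,1]$ is a function of $X_1,\dots,X_{n-1}$. By \eqref{dev}, the right side of \eqref{cube} therefore exceeds $2N^{-\epsilon}W_N$ with probability at most
\[ 2\exp(C'N^{1/2+\epsilon}-N^{1/2+2\epsilon}). \]
This is summable in $N$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{The Proof of Theorem \ref{Main}}\label{sec:proof}
To approximate in $L^1$ we use the following unweighted statement, which is proved at the end of the section.

\begin{lemma}\label{upper}
Almost surely, for every measure-preserving system and every nonnegative $g\in L^1(X)$,
\[ \limsup_{m\to\infty}\frac1m\sum_{k\le m}T^{a_k}g\le2\bar g\qquad\mu\text{-a.e.} \]
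\end{lemma}

\begin{proof}[Proof of Theorem \ref{Main}]
Fix $\omega$ for which \eqref{lln} and the conclusions of Proposition \ref{KEY} and Lemma \ref{upper} hold. Set
\[ A_mf:=\sup_{b\in\B}\Big|\frac1m\sum_{k\le m}b(k)T^{a_k}f\Big|. \]
This is a continuous function of $(T^{a_k}f)_{k\le m}$, so it is measurable. For $f,f'\in L^1(X)$, Lemma \ref{upper} with $g=|f-f'|$ gives
\[ \int_X\limsup_mA_mf\,d\mu\le\int_X\limsup_mA_mf'\,d\mu+2\|f-f'\|_1. \]
If $\bar f=0$, then $f$ is the $L^1$ limit of the functions $f-\frac1M\sum_{n\le M}T^nf$. Each of these has the form $h-Th$ with $h\in L^1(X)$, and $h$ can be approximated by bounded functions. After scaling, it thus suffices to treat $f=h-Th$ with $|h|\le1/2$.

On the $k$-th gap $a_{k-1}<n\le a_k$ we have $S_{n-1}+1=k$. Since $X_n=Y_n+\sigma_n$, it follows that
\begin{equation}\label{split}
\sum_{k\le S_N}b(k)T^{a_k}f=\sum_{n\le N}Y_n\,b(S_{n-1}+1)T^nf+\sum_{n\le N}\sigma_n\,b(S_{n-1}+1)T^nf.
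\end{equation}
The last sum telescopes on each gap. Indeed, as $\sigma_n$ decreases,
\[ \Big|\sum_{n=p}^q\sigma_nT^nf\Big|=\Big|\sigma_pT^ph-\sum_{n=p+1}^q(\sigma_{n-1}-\sigma_n)T^nh-\sigma_qT^{q+1}h\Big|\le\sigma_p. \]
The $k$-th gap starts at some $p\ge k$, and only the first $S_N+1$ gaps can meet $[1,N]$. So the last sum in \eqref{split} has magnitude at most $W_{S_N+1}$. We now replace $b\in\B$ by its approximant in $\B_N$, noting that $S_N\le N$, and apply \eqref{split} to the approximant. The result is
\begin{equation}\label{three}
A_{S_N}f\le CN^{-\kappa}+\frac{W_N}{S_N}\M_Nf+\frac{W_{S_N+1}}{S_N}.
\end{equation}

Choose an integer $d>1/(2\epsilon)$, and let $N_j:=j^{2d}$ and $m_j:=S_{N_j}$. Proposition \ref{KEY} shows that the integrals of $\M_{N_j}f$ are summable in $j$, so $\M_{N_j}f\to0$ a.e. By \eqref{three}, \eqref{lln} and $W_{m+1}=o(m)$, we get $A_{m_j}f\to0$ a.e. Finally, $m_{j+1}/m_j\to1$ by \eqref{lln}, and for $m_j\le m\le m_{j+1}$,
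\[ A_mf\le A_{m_j}f+\frac{m_{j+1}-m_j}{m_j}. \]
Hence $A_mf\to0$ a.e.
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
In this proof $N$ runs over $2,4,8,\dots$. Let
\[ K_N(\ell):=\sum_{n=1}^{N-\ell}Y_nY_{n+\ell}. \]
We claim that almost surely
\begin{equation}\label{corr}
K_N(0)\lesssim_\omega N^{1-\alpha},\qquad\max_{1\le\ell<N}|K_N(\ell)|\lesssim_\omega N^{1-2\alpha-\epsilon}.
\end{equation}
The first bound follows from $K_N(0)\le S_N+W_N$ and \eqref{lln}. For the second, split the sum according to the parity of $\lfloor n/\ell\rfloor$. In either part the pairs $\{n,n+\ell\}$ are disjoint, so the terms are independent, with mean zero and variance at most $\sigma_n^2$. Apply Lemma \ref{Bern} to each part, with $\lambda=N^{-\epsilon}$ and $v=\sum_{n\le N}\sigma_n^2$, so that $N^{8\epsilon}\le v\lesssim N^{1-2\alpha}$. The maximum in \eqref{corr} then exceeds $4N^{-\epsilon}v$ with probability at most $4N\exp(-N^{6\epsilon})$, and the claim follows by Borel--Cantelli.

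Fix $\omega$ satisfying \eqref{lln} and \eqref{corr}. Given a system and $0\le g\in L^1(X)$, put $g_N:=g\mathbf 1_{G_N}$, where
\begin{equation}\label{cut}
G_N:=\big\{g\le N^{1-\alpha}\big\}\cap\Big\{\sum_{\ell=1}^NT^\ell g\le N\log N\Big\}.
\end{equation}
Summing geometric series under the integral sign gives
\begin{equation}\label{geom}
\sum_NN^{1-\alpha}\mu(g>N^{1-\alpha})+\sum_NN^{\alpha-1}\int_{\{g\le N^{1-\alpha}\}}g^2\,d\mu\lesssim\|g\|_1.
\end{equation}

First, the truncation eventually has no effect: for a.e.\ $x$ and all large $N$,
\begin{equation}\label{same}
\sum_{n\le N}X_n\,g(T^nx)=\sum_{n\le N}X_n\,g_N(T^nx).
\end{equation}
Indeed, the set of $x$ for which one of the $S_N$ selected points $T^nx$ violates the first condition in \eqref{cut} has measure at most $S_N\,\mu(g>N^{1-\alpha})$. This is summable by \eqref{lln} and \eqref{geom}, so Borel--Cantelli applies. The second condition eventually holds at all of the points $T^nx$, $n\le N$, since by Birkhoff's theorem
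\[ \sum_{\ell=1}^Ng(T^{n+\ell}x)\le\sum_{i=1}^{2N}g(T^ix)=O_x(N). \]

Second, the truncated sums are small in $L^2$. By construction, $0\le g_N\sum_{\ell=1}^NT^\ell g_N\le g\,N\log N$. Expanding the square and using \eqref{corr}, we find
\begin{align*}
\Big\|\frac1{W_N}\sum_{n\le N}Y_nT^ng_N\Big\|_2^2
&=\frac{K_N(0)}{W_N^2}\int_Xg_N^2\,d\mu+2\sum_{\ell=1}^{N-1}\frac{K_N(\ell)}{W_N^2}\int_Xg_N\,T^\ell g_N\,d\mu\\
&\lesssim_\omega N^{\alpha-1}\int_{\{g\le N^{1-\alpha}\}}g^2\,d\mu+N^{-\epsilon}(\log N)\|g\|_1.
\end{align*}
By \eqref{geom} this is summable over dyadic $N$, so $\sum_{n\le N}Y_nT^ng_N=o(W_N)$ a.e.

Combining this with \eqref{same} and $g_N\le g$, we have a.e.
\[ \frac1{W_N}\sum_{n\le N}X_nT^ng\le\frac1{W_N}\sum_{n\le N}\sigma_nT^ng+o(1)=\bar g+o(1). \]
For the equality, note that summation by parts expresses the $\sigma_n$-weighted average as a convex combination of Birkhoff averages, in which each fixed length $n<N$ has coefficient $n(\sigma_n-\sigma_{n+1})/W_N\to0$. Lastly, if $S_{N/2}<m\le S_N$, then
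\[ \frac1m\sum_{k\le m}T^{a_k}g\le\frac{W_N}{S_{N/2}}\cdot\frac1{W_N}\sum_{n\le N}X_nT^ng. \]
Since $W_N/S_{N/2}\to2^{1-\alpha}<2$, the lemma follows.
\end{proof}

\end{document}
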